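\documentclass[aip,rsi,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Heat-optimal magneto-optical spectroscopies at milliKelvin temperatures with laser light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least optical heat needed to measure small changes in any number of parameters of a linear sample. For every quantum readout, including adaptive and entangled ones, we construct a laser readout with the same Fisher information matrix and the same sample heating. It uses one lossless matching network and homodyne detection. Attainable limits are derived for joint imaging of Kerr rotation and ellipticity, for scattering matrix tomography, and for the detection of weak Raman scattering. For Kerr microscopy the network is a single mirror, which also eliminates the Faraday background of the objective. All results are theoretical.
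\end{abstract}

\maketitle

\section{Introduction}

Free-space microscopes now bring magneto-optical and inelastic spectroscopies into dilution refrigerators~\cite{lawrie,sung,schmoll}, where the probe light can easily set the sample temperature. The confocal microscope of Lawrie \textit{et al.}~\cite{lawrie} sits on a probe that cools to 20.4 mK. Their magneto-optical Kerr effect (MOKE) traces, taken with 21--224 $\mu$W, were recorded at 200--445 mK, and their Raman spectrum, taken with 1 mW, at 800 mK. The MOKE traces also carried a Faraday background of $-0.20$ rad/T, which calls for a calibration at each wavelength and scan position. Those authors suggested squeezed light and truncated nonlinear interferometry as routes to lower power, and such a MOKE readout was later analyzed in detail~\cite{pai}.

For a \emph{single} unknown, resonators are now known to match any quantum probe. This was shown for absorption~\cite{belsley} and for phase at fixed dose~\cite{koppell}, and a cavity has brought stimulated Raman microscopy close to its quantum limit~\cite{reynolds}. The closest work is that of Nadarloo and Gholami Ahangaran~\cite{budget}. Their Theorem 3 and the discussion following it bound the information about one parameter, per incident or absorbed photon, for any probe of a fixed multimode passive structure. They show that a matched coherent probe reaches the resulting ceiling.

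Microscopies have many unknowns, however, and one-parameter limits generally cannot be reached together. Even phase and loss in a single mode compete~\cite{crowley}. Bounds for adaptive multiparameter strategies~\cite{albarelli} account for the conflict between optimal probes but not for that between optimal measurements, and both conflicts matter for phase and loss~\cite{bezerra}. These results leave open whether entanglement or quantum memory can save heat when an image or a full Jones matrix is required.

Here, we show that they cannot. We convert an arbitrary quantum readout into a laser readout with exactly the same Fisher information matrix and the same heat in every part of the sample. To our knowledge this equivalence is new, as are the attainable joint limits that we derive from it. We then describe a Kerr readout that approaches the limit with one cold mirror and needs no Faraday calibration, and we extend the argument to spontaneous Raman and spin noise signals. We report no experiment or simulation.

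\section{Heat budget}

We describe the sample by a smooth $n\times n$ scattering matrix $S(q)$ on the accessible spatial, polarization and frequency modes, with amplitudes normalized to photon number. The real unknowns $q=(q_1,\dots,q_p)$ are small departures from a known operating point. We write $S=S(0)$ and $S_j=\partial_jS(0)$, and similarly for other matrices. Every input loses some light, so $\|S\|<1$, and all unobserved inputs are in the vacuum state. The matrices
\begin{equation}
D=(1-S^\dagger S)^{1/2},\qquad D_*=(1-SS^\dagger)^{1/2}
\end{equation}
are invertible, and the singular value decomposition gives $SD=D_*S$.

The sample may be surrounded by cold passive optics, such as a cavity. These map the external input $a$ and the wave $d=Sc$ leaving the sample to the external output $b$ and the wave $c$ incident on it:
\begin{equation}
\begin{pmatrix}b\\c\end{pmatrix}=W\begin{pmatrix}a\\d\end{pmatrix},\qquad \|W\|\le1 .
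\label{eq:W}
\end{equation}
Solving in terms of the blocks of $W$ gives $c=Ga$ and $b=Ta$, with
\begin{equation}
\begin{aligned}
G&=(1-W_{22}S)^{-1}W_{21}, & T&=W_{11}+W_{12}SG,\\
P&=W_{12}(1-SW_{22})^{-1}, & T_j&=PS_jG .
\end{aligned}
\label{eq:T}
\end{equation}
This steady-state description applies to pulses much longer than any ring-down time. A bare sample has $T=S$ and $G=P=1$. The output is collected with efficiency $0<\eta<1$. Everything below also holds for $\eta=1$ when $\|T\|<1$.

By a \emph{readout} we mean any finite sequence of uses of this assembly, followed by any measurement. Arbitrary $q$-independent quantum operations, ancillas and memories are allowed before, between and after the uses. The cold optics for each use may be chosen from a finite set according to earlier measurement results. We require only that the photon number entering each use have finite mean and variance.

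The precision of a readout is described by the Fisher information matrix $F$ of its outcomes at $q=0$. The covariance of any locally unbiased estimator is at least $F^{-1}$. The cost of a readout is described by its \emph{illumination} $C$ and its \emph{heat} $N$, also at $q=0$:
\begin{equation}
C_{\mu\nu}=\sum_{\rm uses}\langle\hat c_\nu^\dagger\hat c_\mu\rangle,\qquad N=\Tr(D^2C).
\end{equation}
Thus $N$ is the mean number of photons that reach the sample and are absorbed or scattered out of the accessible modes. The energy absorbed in any region of the sample is linear in $C$, so readouts with equal $C$ deposit equal heat everywhere in it. Vacuum inputs do not contribute to normally ordered moments. Hence $C=\sum_kG_kC_kG_k^\dagger$, where $C_k$ is the corresponding moment matrix of the input to use $k$.

\section{Impedance matching}

A lossy object behind a suitable reflector absorbs all incident light. This is critical coupling, or coherent perfect absorption~\cite{chong}, and it has been realized for many modes at once~\cite{slobodkin}. Here, we use the standard unitary completion
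\begin{equation}
W_0=\begin{pmatrix}-S&D_*\\ D&S^\dagger\end{pmatrix}.
\label{eq:W0}
\end{equation}
Equation~(\ref{eq:T}) gives $G=D^{-1}$, $P=D_*^{-1}$ and $T=-S+D_*SD^{-1}=0$.

This network can produce any illumination. Diagonalize $C=\sum_lc_lw_lw_l^\dagger$ and send $n$ successive laser pulses with amplitudes $\sqrt{c_l}\,Dw_l$. The fields on the sample are $\sqrt{c_l}\,w_l$, as required. The collected light is a coherent state with amplitude $\sum_jq_j\beta_j+O(|q|^2)$, where
\begin{equation}
\beta_j=\bigoplus_l\sqrt{\eta c_l}\,D_*^{-1}S_jw_l .
\end{equation}
The Gram matrix of these signal modes is
\begin{equation}
Q_{ij}=\langle\beta_i,\beta_j\rangle=\eta\Tr\!\left(S_i^\dagger D_*^{-2}S_jC\right).
\label{eq:Q}
\end{equation}

To compare this with other cold optics, we need a form of the passive contraction law of Ref.~\onlinecite{budget}. Add a source $v$ to Eq.~(\ref{eq:W}) by setting $d=Sc+D_*v$, so that $b=Ta+PD_*v$. Since $SS^\dagger+D_*^2=1$, we have $\|d\|^2\le\|c\|^2+\|v\|^2$. Passivity gives $\|b\|^2+\|c\|^2\le\|a\|^2+\|d\|^2$. Together these show that $(a,v)\mapsto b$ is a contraction, so
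\[
PD_*^2P^\dagger\le1-TT^\dagger\le1-\eta TT^\dagger .
\]
This means that $\|(1-\eta TT^\dagger)^{-1/2}PD_*\|\le1$, or
\begin{equation}
P^\dagger(1-\eta TT^\dagger)^{-1}P\le D_*^{-2}.
\label{eq:passive}
\end{equation}

\section{Laser equivalent of a quantum readout}
\label{sec:main}

Our main result is the following equivalence.

\emph{For every readout with Fisher matrix $F$ and illumination $C$, there is a readout with the same $F$, $C$ and $\eta$ that uses only $n$ laser pulses, the network $W_0$, a passive output interferometer with delay lines, and at most $p$ homodyne detectors. If the original readout probes the bare sample, the illumination $C/\gamma$ suffices, where}
\begin{equation}
\gamma=\frac{1-\eta R_{\min}}{1-R_{\min}}
\label{eq:gamma}
\end{equation}
\emph{and $R_{\min}$ is the smallest eigenvalue of $SS^\dagger$.}

The proof compares the full complex Gram matrix of the derivatives of a purified quantum state with $Q$, and then transfers the measurement from one experiment to the other. Optimized purifications~\cite{fujiwara,escher} and their use for adaptive strategies~\cite{maccone,albarelli} are standard, and our purification of a single use is that of Ref.~\onlinecite{budget}. The transfer draws on Matsumoto's description of pure-state measurements by vectors with real inner products~\cite{matsumoto}.

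Consider first one use. Let $M(q)=\sqrt\eta\,T(q)$ and $\Delta(q)=[1-M(q)^\dagger M(q)]^{1/2}$, and define at $q=0$
\begin{equation}
A_j=\Delta^{-1}\left(\Delta\Delta_j+M^\dagger M_j\right)\Delta^{-1}.
\end{equation}
Differentiating $M^\dagger M+\Delta^2=1$ shows that $A_j$ is anti-Hermitian. Therefore
\begin{equation}
V(q)=\begin{pmatrix}M(q)\\ e^{-\sum_jq_jA_j}\Delta(q)\end{pmatrix}
\end{equation}
is an isometry from the input modes to the collected and lost modes. The exponential acts only on lost light and changes no outcome probability. The blocks of $V_j$ are $M_j$ and $-\Delta^{-1}M^\dagger M_j$. Using $1+M\Delta^{-2}M^\dagger=(1-MM^\dagger)^{-1}$, we find
\begin{equation}
V^\dagger V_j=0,\qquad V_i^\dagger V_j=M_i^\dagger(1-MM^\dagger)^{-1}M_j .
\label{eq:V}
\end{equation}
On states of $m$ photons, the use acts as the isometry $\Gamma(q)=V(q)^{\otimes m}$. Its derivative is a sum of $m$ terms with one factor differentiated in each. By Eq.~(\ref{eq:V}), terms with different factors differentiated have orthogonal ranges, so on Fock space
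\begin{equation}
\Gamma^\dagger\Gamma_j=0,\qquad \Gamma_i^\dagger\Gamma_j=\hat a^\dagger V_i^\dagger V_j\,\hat a .
\label{eq:Gamma}
\end{equation}

Now consider the whole readout. Purify its initial state, and replace each intermediate operation by an isometry. Dilate the final measurement to a projective one, with spectral measure $\Pi$ and outcome $Y$. The state just before this measurement is a unit vector $\Psi(q)$. It is differentiable in norm at $q=0$. Indeed, $\|V(q)^{\otimes m}-V^{\otimes m}\|\le m\|V(q)-V\|$, so the finite second moments allow dominated convergence in each use.

The product rule gives $\Psi_j=\sum_k\Psi_j^{(k)}$, where use $k$ is differentiated in $\Psi_j^{(k)}$. For $k<l$, the isometries after use $l$ cancel in $\langle\Psi_i^{(k)},\Psi_j^{(l)}\rangle$ and leave the factor $\Gamma^\dagger\Gamma_j=0$. Only equal uses contribute, and
\begin{equation}
H_{ij}\equiv\langle\Psi_i,\Psi_j\rangle=\sum_k\Tr\!\left[M_i^\dagger(1-MM^\dagger)^{-1}M_jC_k\right],
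\label{eq:H}
\end{equation}
with $M$ taken for use $k$. If the cold optics are chosen adaptively, $\Gamma$ is a direct sum over the values of a classical record. Equation~(\ref{eq:Gamma}) then holds for each value, and the sums for $H$ and $C$ include an average over the record.

For $z\in\mathbb C^p$, put $S_z=\sum_jz_jS_j$, so that $\sum_jz_jM_j=\sqrt\eta\,PS_zG$. Equations~(\ref{eq:passive}) and (\ref{eq:H}) give
\begin{equation}
z^\dagger Hz\le\eta\sum_k\Tr\!\left(S_z^\dagger D_*^{-2}S_zG_kC_kG_k^\dagger\right)=z^\dagger Qz .
\label{eq:order}
\end{equation}
It is essential that this holds for complex $z$, because the imaginary part of the Gram matrix controls which parameters can be measured together. Equation~(\ref{eq:order}) says that $K\beta_j=\Psi_j$ defines a complex linear contraction $K$ on the span of the signal modes. We set $K=0$ on the orthogonal complement.

It remains to transfer the measurement. For every bounded real function $f$,
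\begin{equation}
\partial_j\mathbb E f(Y)=2\,{\rm Re}\langle\hat f\Psi,\Psi_j\rangle,\qquad \hat f=\int f\,d\Pi .
\label{eq:score}
\end{equation}
The right side is at most $2\|\Psi_j\|(\mathbb Ef^2)^{1/2}$ in modulus. It therefore extends to all square-integrable $f$ and equals $\mathbb E(f\ell_j)$, where $\ell_j$ is the score, the derivative of the log likelihood. Since $F_{ij}=\mathbb E(\ell_i\ell_j)$, the vectors $\xi_i=\hat\ell_i\Psi$ satisfy
\begin{equation}
\langle\xi_i,\xi_j\rangle=F_{ij}=2\,{\rm Re}\langle\xi_i,\Psi_j\rangle .
\end{equation}
Define
\begin{equation}
u_i=K^\dagger\xi_i\oplus(1-KK^\dagger)^{1/2}\xi_i .
\end{equation}
The first components are modes of the collected laser light. The second components span at most $p$ dimensions, which we identify with auxiliary modes in the vacuum state. By construction,
\begin{equation}
\langle u_i,u_j\rangle=F_{ij}=2\,{\rm Re}\langle u_i,\beta_j\oplus0\rangle .
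\label{eq:u}
\end{equation}

Because the inner products $\langle u_i,u_j\rangle$ are real, Gram--Schmidt orthogonalization writes the $u_i$ as real combinations of at most $p$ orthonormal modes $e_\alpha$. A passive interferometer sends each of these to its own homodyne detector. The outcomes $y_\alpha$ are independent Gaussian variables with unit variance and
\begin{equation}
\partial_j\mathbb Ey_\alpha=2\,{\rm Re}\,B_{\alpha j},\qquad B_{\alpha j}=\langle e_\alpha,\beta_j\oplus0\rangle .
\label{eq:B}
\end{equation}
They are equivalent to the quadratures of the $u_i$, whose covariance matrix and matrix of mean derivatives both equal $F$ by Eq.~(\ref{eq:u}). The Fisher matrix of the laser readout is thus $FF^+F=F$, where $F^+$ is the pseudoinverse.

Finally, for a bare sample $M=\sqrt\eta\,S$. The ratio $(1-\eta R)/(1-R)$ is nondecreasing in $R$, so $(1-\eta SS^\dagger)^{-1}\le D_*^{-2}/\gamma$. Equation~(\ref{eq:H}) then gives $H\le Q/\gamma$, and the same construction works with illumination $C/\gamma$. This completes the proof.

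\section{Kerr imaging and scattering matrix tomography}

The equivalence reduces an optimization over all quantum experiments to a linear Gaussian problem. Here, we solve two such problems, using only Eq.~(\ref{eq:B}) and Bessel's inequality $B^\dagger B\le Q$.

At normal incidence, a pixel of an in-plane isotropic sample with reflectance $R$ reflects the two circular polarizations with amplitudes
\begin{equation}
s_\pm=\sqrt R\,e^{\pm(\epsilon+i\theta)},
\label{eq:kerr}
\end{equation}
where $\theta$ is the Kerr rotation and $\epsilon$ is the ellipticity. Consider resolved pixels $\mu$ at the operating point $\theta_\mu=\epsilon_\mu=0$. \emph{A list of variances for locally unbiased estimates of all the angles is attainable with heat at most $N$ if and only if}
\begin{equation}
\sum_\mu\frac{(1-R_\mu)^2}{4\eta R_\mu}\left(\frac1{{\rm Var}\,\theta_\mu}+\frac1{{\rm Var}\,\epsilon_\mu}\right)\le N .
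\label{eq:image}
\end{equation}
To see this, note that $\beta_\theta=i\beta_\epsilon$ for each pixel. If $N_\mu$ is the heat in that pixel, then
\[
F_{\theta\theta}+F_{\epsilon\epsilon}=4\sum_\alpha|B_{\alpha\epsilon}|^2\le4Q_{\epsilon\epsilon}=\frac{4\eta R_\mu N_\mu}{(1-R_\mu)^2}.
\]
Each inverse variance is at most the corresponding diagonal entry of $F$, and summing over pixels proves necessity. For sufficiency, match each pixel and give it the heat specified by its term in Eq.~(\ref{eq:image}). Split its signal mode between homodyne detectors for the two quadratures, with powers proportional to the desired inverse variances. The Fisher matrix is then diagonal with the required entries.

Suppose next that all $n^2$ complex entries of $\delta S=S(q)-S$ are unknown, as in Jones matrix polarimetry for $n=2$. \emph{Over all readouts with heat $N$ and all locally unbiased estimators, the least total squared error is}
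\begin{equation}
\min\ \mathbb E\sum_{\mu\nu}\big|\widehat{\delta S}_{\mu\nu}-\delta S_{\mu\nu}\big|^2=\frac{\Tr(D^2)\,(\Tr D)^2}{\eta N}.
\label{eq:tomo}
\end{equation}
For the proof, let $j$ run over the complex entries $z_j$ of $\delta S$. To first order $\mathbb Ey=Bz+\bar B\bar z$, and Eq.~(\ref{eq:Q}) becomes $Q=\eta D_*^{-2}\otimes C^{T}$. In a Gaussian shift model the Cram\'er--Rao bound is attained by a linear estimator $\hat z=Ly$. Unbiasedness requires $LB=1$, which implies $LL^\dagger\ge(B^\dagger B)^{-1}\ge Q^{-1}$. The error $\Tr(LL^\dagger)$ is therefore at least
\begin{equation}
\Tr Q^{-1}=\eta^{-1}\Tr(D_*^2)\Tr(C^{-1}).
\label{eq:trQ}
\end{equation}
Heterodyne detection of the $n$ pulses attains this value. It returns the matrix $\sqrt\eta\,D_*^{-1}\delta S\,C^{1/2}$, in the basis $w_l$, plus independent complex noise of unit variance in each entry. Lastly, $\Tr D_*^2=\Tr D^2$, and the Cauchy--Schwarz inequality gives $(\Tr D)^2\le\Tr(D^2C)\Tr(C^{-1})$. Equality holds for $C=ND^{-1}/\Tr D$, which proves Eq.~(\ref{eq:tomo}).

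When $SS^\dagger=R\cdot1$, this error is $n^3(1-R)^2/(\eta N)$. Applying the one-parameter ceiling of Ref.~\onlinecite{budget} to each of the $2n^2$ real unknowns, with the factor $\eta$ included, gives a lower bound that is smaller by a factor of $2n$. Similarly, Eq.~(\ref{eq:image}) shows that measuring rotation and ellipticity equally well costs exactly twice the one-parameter minimum.

\section{Faraday background}

A general matching network may be difficult to build. For the sample in Eq.~(\ref{eq:kerr}), however, $W_0$ is simply a lossless mirror of reflectance $R$ at a resonant distance from the surface. Interference enhancement of magneto-optical signals is well established~\cite{mansuripur,mazzinghi}, and Lawrie \textit{et al.} noted that circular polarizations survive Faraday rotation~\cite{lawrie}. Here, we combine these facts to approach Eq.~(\ref{eq:image}) without a local oscillator.

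Place a mirror of amplitude reflectivity $\rho$ between the objective and the sample, with its coating facing the sample across a vacuum gap. For one transverse mode with round-trip detuning $\psi$, Eq.~(\ref{eq:T}) gives
\begin{equation}
T_\pm(\psi)=\frac{s_\pm e^{i\psi}-\rho}{1-\rho s_\pm e^{i\psi}} .
\end{equation}
Kerr rotation shifts the two resonances in opposite directions. Launch linearly polarized light, and send the returning circular components $\sigma=\pm$ to two shot-noise-limited detectors. Alternate the gap between the detunings $\tau\psi_0$, with $\tau=\pm$. From the four mean counts $n_{\sigma\tau}$, form
\begin{equation}
\Lambda=\ln\frac{n_{++}n_{--}}{n_{+-}n_{-+}} .
\end{equation}

Faraday rotation and magnetic circular dichroism in the lenses and the mirror substrate are diagonal in the circular basis. Hence $n_{\sigma\tau}=h_\sigma|T_\sigma(\tau\psi_0)|^2$, where the factors $h_\sigma$ also include the detector efficiencies. These factors cancel, so $\Lambda$ is exactly independent of both effects at any field and wavelength. Moreover, when $\theta=\epsilon=0$ the matrix $T$ is a multiple of the identity. The counts then factorize even if the optics are birefringent or depolarizing, and $\Lambda=0$. The cancellation does not extend to the coating itself, or to a transparent substrate inside the cavity, both of which count as part of the sample.

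To find the precision at $\theta=\epsilon=0$, let $r=\sqrt R$ and write
\begin{equation}
\begin{gathered}
|T|^2=\frac{t^2+x^2}{1+x^2},\qquad t=\frac{r-\rho}{1-r\rho},\\
x=\frac{2\sqrt{r\rho}\,\sin(\psi_0/2)}{1-r\rho}.
\end{gathered}
\end{equation}
With $N_{\rm in}$ photons incident on the mirror, the heat is $N=N_{\rm in}(1-|T|^2)$. The four Poisson counts carry the information $F_{\theta\theta}=\eta N_{\rm in}(\partial_\psi|T|^2)^2/|T|^2$, so
\begin{equation}
\frac{F_{\theta\theta}}N=\frac{4\eta r\rho\cos^2(\psi_0/2)}{(1-r\rho)^2}\,
\frac{(1-t^2)\,x^2}{(t^2+x^2)(1+x^2)^2}.
\label{eq:count}
\end{equation}
For large counts the measured $\Lambda$ extracts all of this information, since its slope is $4\partial_\psi\ln|T|^2$ and its variance is $16/(\eta N_{\rm in}|T|^2)$.

For $\rho=r$ and $x\to0$, Eq.~(\ref{eq:count}) tends to $4\eta R/(1-R)^2$, the limit for all readouts. At $R=0.9$ and $x=0.2$, it reaches 92\% of that limit. By comparison, an ideal laser polarimeter on the bare sample has $F_{\theta\theta}/N=4\eta R/(1-R)$. Table~\ref{tab:heat} lists the resulting heat loads.

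\begin{table}[t]
\caption{Heat required for a given Kerr rotation precision, relative to an ideal conventional measurement with the same $\eta$. The last column takes $R=0.9$ and $\eta=0.5$. The second row follows from Eq.~(\ref{eq:gamma}) and allows unlimited squeezing.}
\label{tab:heat}
\begin{ruledtabular}
\begin{tabular}{lcc}
Readout & Relative heat & Example\\ \hline
Laser, bare sample & $1$ & $1$\\
Any readout, bare sample & $\ge1-\eta R$ & $\ge0.55$\\
Matched mirror, $x=0.2$ & Eq.~(\ref{eq:count}) & $0.108$\\
Optimum over all readouts & $1-R$ & $0.100$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The incident power falls further, by the factor $(1-R)^2(1+x^2)^3/\cos^2(\psi_0/2)$. In this example, 2.5 $\mu$W would give the shot-noise precision of a conventional measurement with 224 $\mu$W, and the heat load would fall from 22.4 to 2.4 $\mu$W. Reference~\onlinecite{lawrie} does not give $R$, so these figures are not a prediction for its sample.

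\section{Vibration and aperture tolerances}

The matching mirror adds an alignment that a conventional microscope does not need. Here, we estimate its tolerances for $R=0.9$, $x=0.2$ and 532 nm light. The detuning is $\psi_0=21$ mrad, or 0.89 nm of gap, and the response is linear for $|\theta|\ll\psi_0$. Mirror reflectances of 0.89 and 0.91 give 78\% and 95\% of the limit by Eq.~(\ref{eq:count}).

Gap motion is common to both polarizations and leaves $\Lambda=0$ for a sample with $\theta=\epsilon=0$. It does add uninformative counts. In the approximation $|T|^2\simeq x^2$, an unresolved rms spread $\delta x$ multiplies the information by $x^2/(x^2+\delta x^2)$. A gap as stable as the 2.40~\AA\ rms tip--sample distance of Ref.~\onlinecite{lawrie} would have $\delta x=0.054$, a loss of about 7\%.

The aperture is a stronger constraint. A flat mirror half a wavelength from the sample spreads the detuning over about $\pi\,{\rm NA}^2$, which restricts this example to ${\rm NA}\lesssim0.1$. Tighter focusing calls for a concave mirror matched to the beam, as in scanning cavity microscopy~\cite{mader}. The sample must then be scanned instead of the beam.

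\section{Raman and spin noise spectroscopies}

Spontaneous Raman and spin noise signals come from fluctuations, so they are not described by a fixed $q$. Photon counting is known to outperform homodyne detection for weak stochastic signals~\cite{ng}, and the quantum limits with loss have been studied for random displacements~\cite{shi,gardner}. Here, we obtain the multimode limit at fixed sample heating.

We adopt the usual polarizability model, in which $q_j$ becomes $gX_j$. The $X_j$ are Hermitian phonon or spin variables, $g$ is a small coupling, and the $S_j$ connect the pump modes to their sidebands. To first order in $g$, use $k$ acts as $\Gamma+g\sum_j\Gamma_j\otimes X_j^{(k)}$ on the light and the material. The material is observed only through the light. It starts in a stationary state, with purification $\Omega$, for which $\chi_{ij}=\langle X_i^{(k)}X_j^{(k)}\rangle$ is finite and independent of $k$. Put
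\begin{equation}
\kappa=\sum_{ij}\chi_{ij}Q_{ij}.
\end{equation}
Suppose that a fixed readout is repeated independently $J$ times to decide, with equal priors, whether the coupling is $g$ or zero. \emph{The exponential decay rate of the error probability with $J$ is at most $g^2\kappa+o(g^2)$. A matched laser readout with the same illumination attains this rate with a dark-count-free photon counter.}

For the upper bound, note that the choice of purification in Sec.~\ref{sec:main} is still free. At first order it amounts to a unitary generated by the second quantized $A_j$ multiplied by $X_j^{(k)}$, and this acts only on unobserved systems. The derivative of the final state $\Phi(g)$ is
\[
\Phi'(0)=\sum_{k,j}\Psi_j^{(k)}\otimes X_j^{(k)}\Omega .
\]
The optical factors are orthogonal for different $k$, whatever the time correlations of the material. Since $\chi\ge0$ and $H\le Q$,
\[
\|\Phi'(0)\|^2=\sum_{ij}\chi_{ij}H_{ij}\le\kappa .
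\]
Therefore
\[
|\langle\Phi(0),\Phi(g)\rangle|\ge1-\tfrac12\|\Phi(g)-\Phi(0)\|^2\ge1-\tfrac12g^2\kappa-o(g^2).
\]
Two pure states with overlap $f$ cannot be distinguished with error below $\frac12(1-\sqrt{1-|f|^2})\ge\frac14|f|^2$~\cite{helstrom}. Applying this to $J$ copies proves the bound.

For the matched laser, $M=0$ and $H=Q$. No photon is collected at $g=0$, and $\Phi'(0)$ contains exactly one collected photon. A count thus occurs with probability $p_c=g^2\kappa+o(g^2)$. Declaring a signal whenever any count occurs has error $\frac12(1-p_c)^J$, which attains the bound.

This limits the benefit of the squeezed Raman readouts suggested in Ref.~\onlinecite{lawrie}. An ideal counting experiment on the bare sample, with the elastic light removed, has the same rate with $D_*^{-2}$ replaced by 1 in Eq.~(\ref{eq:Q}). No readout can improve on it by more than $1/(1-\|S\|^2)$, which is only 1.25 for a sample that returns at most 20\% of the light. The result takes $g\to0$ for a fixed readout. It does not cover stimulated scattering strong enough to drive the phonons, where squeezing has improved single-pass measurements~\cite{andrade}.

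\section{Conclusion}

For small changes in a lossy linear sample, laser light behind one lossless network reproduces the precision of every quantum readout at the same heat, for any number of unknowns. With imperfect collection and $R_{\min}>0$, it needs strictly less heat than any quantum readout of the bare sample. In MOKE measurements, one cold mirror lowers the heat by up to a factor of $1/(1-R)$ and removes the need to calibrate the Faraday rotation of the objective.

These results assume a known operating point and a network that is matched over the probe bandwidth. They do not address photoluminescence from saturable emitters, and they determine the deposited heat but not the temperature, which also depends on thermal anchoring. The design has not been built, and its single-mirror form does not retain both the high numerical aperture and the beam scanning of Ref.~\onlinecite{lawrie}. A self-imaging matching network with no glass inside the cavity is a natural next step.

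\end{document}
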